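\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}

\title[An elementary proof of $R_\infty$ for infinitely-ended groups]
{An elementary proof of property $R_{\infty}$ for groups with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every finitely generated group with infinitely many
ends has property $R_{\infty}$, a theorem of Fournier-Facio, Iveson, Martino,
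Sgobbi and Wong. The argument takes place in the Cayley graph and its space of
ends. Beyond the basic properties of that space, it uses only Hopf's theorem
that no end is isolated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group has property $R_{\infty}$ if each of its automorphisms has infinitely
many twisted conjugacy classes; see Definition~\ref{def:rinf}. The property
comes from Nielsen fixed point theory. It holds for non-elementary hyperbolic
groups by work of Levitt and Lustig \cite{LL}, and there are algebraic proofs
for free groups of finite rank at least two \cite{DG} and for many free
products \cite{GSW}.

The main theorem of Fournier-Facio, Iveson, Martino, Sgobbi and Wong
\cite[Theorem 5.1.18]{FIMSW} establishes $R_\infty$ for accessible groups with
infinitely many ends. (Accessible groups are finitely generated by definition
there.) An appendix removes the accessibility hypothesis
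\cite[Corollary 8.1.6]{FIMSW}. Our purpose is to give an elementary proof of
this stronger statement.

\begin{restatable*}{thm}{mainthm}
\label{thm:main}
Every finitely generated group with infinitely many ends has property
$R_{\infty}$.
\end{restatable*}

We know of three earlier routes to the result. The main body of \cite{FIMSW}
handles free products by means of train track maps, their limiting
$\mathbb{R}$-trees, an index bound for those trees and two criteria from
\cite{LL}. It then reaches accessible groups through deformation spaces and
trees of cylinders. The appendix of \cite{FIMSW} starts instead from the theorem
of Genevois and Horbez \cite{GH} that $\aut(G)$ is acylindrically hyperbolic,
and passes through the invariant quasimorphisms of \cite{FW}. Finally, Soroko
and Vaskou \cite[Corollary 6]{SV} show that the quasimorphisms can be replaced
by a lemma of Delzant \cite[Lemma 3.4]{LL}. The last two deductions are brief,
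but the difficulty then lies in \cite{GH}, which needs both a limiting argument
with $\mathbb{R}$-trees and the projection complexes of Bestvina, Bromberg and
Fujiwara.

The proof below uses none of these tools, nor does it use Stallings' splitting
theorem. We work with the action of $\aut(G)$ on the space of ends $E$. Call an
end \emph{rational} if it is the limit of the positive powers of an element of
$G$. The key step is the following.

\begin{restatable*}{prop}{nowheredense}
\label{prop:nowhere dense}
Let $G$ be a finitely generated group with infinitely many ends, and let
$\xi,\eta \in E$ be rational. Then the $\aut(G)$-orbit of $(\xi,\eta)$ is
nowhere dense in $E \times E$.
\end{restatable*}

Given this and $\varphi\in\aut(G)$, we map a Cayley graph of
$\langle \inn(G),\varphi\rangle$ onto the orbit of a rational end. Whichever
finite generating set we use, there will be two non-empty open sets
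$U,V\subseteq E$ with no edge between them. Some $f \in \inn(G)\varphi$ sends
the complement of $U$ into $V$, and this prevents $f^2$ from being conjugate to
a generator. Since any finite set can be included among the generators,
$\inn(G)\varphi$ meets infinitely many conjugacy classes.

Several of the ideas have precedents. The closest to
Proposition~\ref{prop:nowhere dense} is the theorem of Koch-Hyde, O'Connor,
Olive and Shpilrain \cite{KOOS} that, for each element $w$ of a non-abelian
free group of finite rank, some word occurs in no cyclically reduced automorphic
image of $w$. They combine Whitehead's cut vertex lemma \cite{Wh} with the
pigeonhole principle, and our proof has the same shape. Blocking words of this
kind go back to \cite{BST}. Our substitute for Whitehead's lemma is
Lemma~\ref{lem:clopen}. The link between Whitehead's lemma and clopen subsets of
the boundary of a free group can be found in \cite{CM}, and there is a version
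of his lemma for groups acting on trees in \cite{Ly}. The passage to
$\langle \inn(G),\varphi\rangle$ is as in \cite{LL} and \cite{SV}, and our last
step plays the part of Delzant's lemma, with the dynamics on $E$ in place of
hyperbolicity.

\begin{rem}
The method needs $E$ to be disconnected. It therefore does not recover the
results of \cite{FIMSW} on one-ended relatively hyperbolic groups.
\end{rem}

\section{Twisted Conjugacy and Automorphisms}

\subsection{From twisted conjugacy to conjugacy}

All our actions are on the left. We write $\iota_g$ for the inner automorphism
$x \mapsto gxg^{-1}$, so that $\varphi\iota_g=\iota_{\varphi(g)}\varphi$ for
every $\varphi \in \aut(G)$.

\begin{defn}
\label{def:rinf}
Elements $x,y$ of a group $G$ are \emph{twisted conjugate} with respect to
$\varphi \in \aut(G)$ if $y=\varphi(w)xw^{-1}$ for some $w\in G$. The group has
\emph{property $R_\infty$} if this equivalence relation has infinitely many
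classes for each $\varphi$.
\end{defn}

The next lemma is standard.

\begin{lemma}
\label{lem:coset}
If the coset $\inn(G)\varphi$ meets infinitely many conjugacy classes of
$\langle\inn(G),\varphi\rangle$, then $\varphi$ has infinitely many twisted
conjugacy classes.
\end{lemma}

\begin{proof}
The map $x\mapsto \iota_x^{-1}\varphi$ sends $G$ onto the coset. If
$y=\varphi(w)xw^{-1}$, then
$\iota_y^{-1}\varphi=\iota_w(\iota_x^{-1}\varphi)\iota_w^{-1}$.
\end{proof}

\section{Ends and Group Actions}

From now on, $G$ is a group with infinitely many ends and $S$ is a finite
symmetric generating set. We write $|x|$ for word length, $d(x,y)=|x^{-1}y|$ and
$B_n=\{x : |x|\le n\}$; in particular $B_{-1}=\emptyset$. The Cayley graph joins
$x$ to $xs$ for $s\in S$, and we identify a subset of $G$ with the subgraph it
spans.

\subsection{The space of ends}

\begin{defn}
For $C\subseteq G$, let $\delta C$ be the set of endpoints of the edges joining
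$C$ to $G\setminus C$. We call $C$ a \emph{cut} if $\delta C$ is finite. For
example, each component of $G\setminus B_n$ is a cut.

An \emph{end} is a decreasing sequence whose $n$th term is an infinite component
of $G\setminus B_n$. We write $E$ for the set of ends. For a cut $C$, we write
$C_\infty$ for the set of ends whose terms eventually lie in $C$. The sets
$C\cup C_\infty$ form a basis for a topology on $G\cup E$.
\end{defn}

We shall use the following textbook facts; see \cite{Ho} or
\cite[I.8.27--8.32]{BH}. The first three are routine consequences of the
definition, and the fourth is Hopf's theorem.

\begin{enumerate}
\item[(E1)] The space $G\cup E$ is compact and metrisable. The map
$C\mapsto C_\infty$ sends the cuts onto the clopen subsets of $E$ and respects
complements and finite unions. The set $C_\infty$ is empty exactly when $C$ is
finite.
\item[(E2)] A sequence of distinct elements $x_n \in G$ with $d(x_n,x_{n+1})$
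bounded converges to an end, and every end is the limit of a geodesic ray from
$1$. If $x_n\to\xi\in E$ and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$.
\item[(E3)] Left translations and automorphisms of $G$, being bi-Lipschitz
bijections, extend uniquely to homeomorphisms of $G\cup E$.
\item[(E4)] Since $E$ is infinite, it has no isolated points.
\end{enumerate}

\begin{obs}
Both $G$ and $\aut(G)$ therefore act on $E$, and diagonally on $E\times E$. By
continuity, $\alpha(g\xi)=\alpha(g)\alpha(\xi)$ for $\alpha\in\aut(G)$, $g\in G$
and $\xi\in E$. Moreover $\iota_g$ acts on $E$ as $g$ does, because
$d(gxg^{-1},gx)=|g|$ for all $x \in G$.
\end{obs}

\subsection{The action of \texorpdfstring{$G$}{G} on its ends}

The following properties are well known; part (ii) is usually called extreme
proximality. We prove them to keep the argument self-contained.

\begin{lemma}
\label{lem:dynamics}
Let $U,V\subseteq E$ be non-empty open sets.
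\begin{enumerate}[(i)]
\item Every $G$-orbit in $E$ meets $U$.
\item There is $g\in G$ with $g(E\setminus U)\subseteq V$.
\item The open set $G(U\times V)=\bigcup_{g \in G} gU\times gV$ is dense in
$E\times E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $U=C_\infty$ for a cut $C$. Suppose that $G\xi$ misses
$U$. Take a geodesic ray $1=x_0,x_1,\ldots$ converging to $\xi$, and choose $m$
with $\delta C\subseteq B_m$. For each $g\in C$, the ray $(gx_n)$ starts in $C$
and converges to $g\xi\notin C_\infty$. Hence $gx_n\in\delta C$ for some $n$,
and this $n$ differs from $|g|$ by at most $m$. Since $g$ is determined by $n$
and $gx_n$, the set $C$ has at most $(2m+1)|\delta C|$ elements of any given
length. But geodesic rays from $1$ to distinct ends in $C_\infty$ eventually lie
in $C$ and are eventually disjoint. So $C_\infty$ is finite, contradicting (E4).

(ii) By compactness there are ends $\xi,\eta$ and a sequence $g_n \in G$ with
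$g_n\to\xi$ and $g_n^{-1}\to\eta$. The claim is unchanged if we translate $U$
and $V$ independently, so by (i) we may assume that $\eta\in U$ and $\xi\in V$.
Choose cuts $C,D$ with $\eta\in C_\infty\subseteq U$ and
$\xi\in D_\infty\subseteq V$. By (E2), for large $n$ the element $g=g_n$
satisfies
\[
g\,\delta C\subseteq D \qquad\text{and}\qquad g^{-1}\delta D\subseteq C.
\]
No edge leaves $gC\cup D$, since its outer endpoint would lie in
$g\,\delta C\cup\delta D\subseteq D\cup gC$. Thus $gC\cup D=G$, and so
$gU\cup V=E$, as required.

(iii) Let $U',V'$ be non-empty and open. By (E4) we may shrink the four sets so
that $U\cap V=U'\cap V'=\emptyset$. By (ii) there is $g$ with
$g(E\setminus V)\subseteq U'$. Then $gU\subseteq U'$ and
$gV\supseteq E\setminus U'\supseteq V'$, so $gU\times gV$ meets $U'\times V'$.
\end{proof}

\subsection{Clopen sets of ends}

Call a clopen subset of $E$ \emph{non-trivial} if it is neither empty nor all of
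$E$. An automorphism can make such a set very complicated. The next lemma shows
that, after a translation, it still separates two sets from a fixed finite list.

\begin{lemma}
\label{lem:clopen}
There is a finite family $\mathcal{F}$ of non-empty open subsets of $E$ with the
following property. For every non-trivial clopen set $A\subseteq E$, there are
$g\in G$ and $P,Q\in\mathcal{F}$ such that $P\subseteq gA$ and
$Q\cap gA=\emptyset$.
\end{lemma}

\begin{proof}
Choose $r$ so that $G\setminus B_r$ has distinct infinite components $C_1,C_2$,
and choose an infinite component $D_i\subseteq C_i$ of $G\setminus B_{2r}$ for
$i=1,2$. Set
\[
\mathcal{F}=\{\, s(D_i)_\infty \ : \ s\in S\cup\{1\},\ i=1,2 \,\}.
\]

We first attach to each $x\in G$ a nearby cut pointing away from $1$. Pick $i$
with $x^{-1}\notin C_i$, and put $D(x)=xD_i$. This is an infinite connected cut,
and it contains a point at distance $2r+1$ from $x$. For $y\in D_i$, a geodesic
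from $x^{-1}$ to $y$ must meet $B_r$, so
\[
|xy|=d(x^{-1},y)\ge (|x|-r)+(|y|-r)>|x|.
\]
Hence $D(x)$ is disjoint from $B_{|x|}$.

Now let $A$ be given. Call an infinite cut $C$ \emph{black} if
$C_\infty\subseteq A$, \emph{white} if $C_\infty\cap A=\emptyset$, and
\emph{mixed} otherwise. Then $G=G\setminus B_{-1}$ is mixed. On the other hand,
$A=K_\infty$ for some cut $K$, and no component of $G\setminus B_n$ is mixed
once $B_n\supseteq\delta K$. So there is $n\ge0$ such that $G\setminus B_{n-1}$
has a mixed component $C$, while $G\setminus B_n$ has none.

For $x\in C$ we have $|x|\ge n$. Thus $D(x)$ lies in a single component of
$G\setminus B_n$, and is either black or white. Both colours occur as $x$ ranges
over $C$. Indeed, being mixed, $C$ contains both a black and a white component
of $G\setminus B_n$; and if $x$ lies in one of these and $|x|>n+2r+1$, then
$D(x)$ lies in the same one.

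Since $C$ is connected, it has adjacent vertices $x$ and $xs$ such that
$D(x)=xD_i$ is black and $D(xs)=xsD_j$ is white. Take $g=x^{-1}$,
$P=(D_i)_\infty$ and $Q=s(D_j)_\infty$.
\end{proof}

\subsection{Rational ends and automorphisms}

\begin{defn}
If $a\in G$ has infinite order, then $a,a^2,a^3,\ldots$ converges to an end
$a^\infty$ by (E2). Ends of this form are called \emph{rational}.
\end{defn}

\begin{obs}
\label{obs:rational}
The element $a$ fixes $a^\infty$, and automorphisms preserve rationality since
$\alpha(a^\infty)=\alpha(a)^\infty$. Rational ends exist. To see this, apply
Lemma~\ref{lem:dynamics}(ii) to disjoint $U,V$ with $U\cup V\ne E$. The
resulting element maps $E\setminus U$ onto a proper subset of itself, so it has
infinite order.
\end{obs}

\begin{lemma}
\label{lem:finite}
Let $\xi,\eta$ be rational ends and let $A\subseteq E$ be clopen. There is a
finite set $T\subseteq E$ such that, for all $g\in G$,
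\[
g\xi\in A \ \text{ and } \ g\eta\notin A
\quad\Longrightarrow\quad
g\xi\in T \ \text{ or } \ g\eta\in T.
\]
\end{lemma}

\begin{proof}
Write $\xi=a^\infty$, $\eta=b^\infty$ and $A=C_\infty$. Let $K$ be the finite
set of elements within distance $\max(|a|,|b|)$ of $\delta C$, and put
$T=K\xi\cup K\eta$. If $g\xi\in A$ and $g\eta\notin A$, then the sequence
\[
\ldots,\ ga^2,\ ga,\ g,\ gb,\ gb^2,\ \ldots
\]
passes from $C$ to its complement in steps of length $|a|$ or $|b|$. So one of
its terms lies in $K$. If that term is $ga^n$, then $g\xi=ga^n\xi\in T$. If it
is $gb^n$, then $g\eta=gb^n\eta\in T$.
\end{proof}

An automorphism may distort $A$, but it cannot change the cardinality of $T$.
This is what gives us control over all automorphisms at once.

\nowheredense

\begin{proof}
Fix a non-trivial clopen set $A$, and take $\mathcal{F}$ and $T$ from
Lemmas~\ref{lem:clopen} and~\ref{lem:finite}. Using (E4), choose $|T|+1$
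pairwise disjoint non-empty open subsets of each member of $\mathcal{F}$, and
call all of these \emph{pieces}. There are finitely many pieces, so by
Lemma~\ref{lem:dynamics}(iii) the $G$-invariant set
\[
O=\bigcap_{U,V\text{ pieces}} G(U\times V)
\]
is open and dense in $E\times E$. We show that it misses the orbit of
$(\xi,\eta)$.

Suppose that $(\alpha\xi,\alpha\eta)\in O$ for some $\alpha\in\aut(G)$. Apply
Lemma~\ref{lem:clopen} to $\alpha A$. After replacing $\alpha$ by a suitable
$\iota_g\alpha$, we have $P,Q\in\mathcal{F}$ with $P\subseteq\alpha A$ and
$Q\cap\alpha A=\emptyset$. As $|\alpha T|=|T|$, there are pieces $U\subseteq P$
and $V\subseteq Q$ which miss $\alpha T$. By the definition of $O$, some
$h\in G$ sends $(\alpha\xi,\alpha\eta)$ into $U\times V$. Putting
$k=\alpha^{-1}(h)$, we obtain
\[
k\xi\in\alpha^{-1}U\subseteq A\setminus T
\qquad\text{and}\qquad
k\eta\in\alpha^{-1}V\subseteq E\setminus(A\cup T).
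\]
This contradicts the choice of $T$.
\end{proof}

\section{\texorpdfstring{$R_\infty$}{R-infinity} for Infinitely-Ended Groups}

\subsection{Conjugacy classes in a coset}

\mainthm

\begin{proof}
Let $\varphi\in\aut(G)$, and consider the finitely generated group
$H=\langle\inn(G),\varphi\rangle$. Suppose that $\varphi$ has only finitely many
twisted conjugacy classes. By Lemma~\ref{lem:coset}, there are
$f_1,\ldots,f_m\in H$ such that every element of $\inn(G)\varphi$ is conjugate
in $H$ to some $f_i$. Choose a finite symmetric generating set $\Sigma$ of $H$
containing $f_1^2,\ldots,f_m^2$.

Fix a rational end $\xi$, using Observation~\ref{obs:rational}. Let $X$ be the
graph with vertex set $H\xi \subseteq E$ in which $h\xi$ is joined to
$h\sigma\xi$ for all $h\in H$ and $\sigma\in\Sigma$. Then $X$ is connected and
$H$ acts on it. The ordered pairs of adjacent vertices make up the $H$-orbits of
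the finitely many pairs $(\xi,\sigma\xi)$, so they form a nowhere dense subset
of $E\times E$ by Proposition~\ref{prop:nowhere dense}. Hence there are
non-empty open sets $U,V\subseteq E$ such that
\begin{equation}
\label{eq:gap}
\text{no edge of $X$ joins a point of $U$ to a point of $V$.}
\end{equation}
By (E4) we may shrink them to be disjoint. Lemma~\ref{lem:dynamics}(ii), applied
to $\varphi U$ and $V$, gives an element $f=\iota_g\varphi$ with
\begin{equation}
\label{eq:push}
f(E\setminus U)\subseteq V,
\qquad\text{or equivalently}\qquad
f^{-1}(E\setminus V)\subseteq U.
\end{equation}

We claim that the $\langle f\rangle$-orbit of every vertex of $X$ meets both $U$
and $V$. Suppose that the orbit of a vertex $\eta$ misses $V$. Then it lies
entirely in $U$, by \eqref{eq:push}. If $\eta'$ is adjacent to $\eta$, then each
$f^n\eta'$ is adjacent to $f^n\eta\in U$, so the orbit of $\eta'$ also misses
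$V$, by \eqref{eq:gap}. As $X$ is connected, it follows that all of $H\xi$
misses $V$, contrary to Lemma~\ref{lem:dynamics}(i). So every orbit meets $V$.
Exchanging $U$ with $V$ and $f$ with $f^{-1}$ completes the proof of the claim.

Finally, write $f=hf_ih^{-1}$ with $h\in H$, and put $\zeta=h\xi$. Then $\zeta$
is adjacent to $hf_i^2\xi=f^2\zeta$. The $\langle f\rangle$-orbit of $\zeta$
meets $V$, and $fV\subseteq V$ by \eqref{eq:push}, so $f^n\zeta\in V$ for all
large $n$. Since the orbit also meets $U$, there is a largest integer $n$ with
$f^n\zeta\in U$. Then $f^{n+1}\zeta\notin U$, and so $f^{n+2}\zeta\in V$ by
\eqref{eq:push}. But $f^n\zeta$ and $f^{n+2}\zeta$ are adjacent, contradicting
\eqref{eq:gap}.
\end{proof}

\end{document}
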